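# Diagrammatic Reasoning with a Bounded Number of Non-Linear Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ZX-calculus is a language of diagrams for linear maps between qubits. Its Clifford+T rules are linear in the angles, and they become complete once a non-linear rule, such as the Euler rule, is added. We study how much of this non-linearity is needed. (i) We classify the groups of angles containing $\pi/4$ that have a finite complete axiomatisation by linear rules. They include all finitely generated groups, and one extra equation, used once, always suffices for them. No exactly universal fragment has such an axiomatisation. (ii) For each of these groups, hence for each finite gate set, every true equation can be derived with a constant number of Euler steps, whatever the size of the diagrams. For a bounded number of arbitrary angles, polynomially many steps suffice. Without this bound on the number of angles, no finite set of rules achieves a polynomial number of non-linear steps unless $\mathsf{VNP}\subseteq\overline{\mathsf{VP}}$.

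## 1 Introduction

The ZX-calculus of Coecke and Duncan [5] describes linear maps between qubits by graphs whose nodes carry angles, and proves equalities between them by local rewriting. Restricting the angles to a subgroup of the circle gives a fragment. Multiples of $\pi/2$ give stabilizer quantum mechanics, multiples of $\pi/4$ give Clifford+T quantum mechanics, and arbitrary angles give all complex matrices.

A set of rules is complete for a fragment if it derives all its true equations. Complete sets were found for the stabilizer fragment [1], for Clifford+T [7] and for the unrestricted language [13, 8]. In [8], Jeandel, Perdrix and Vilmart proved two theorems about the twelve Clifford+T rules. First, these rules derive every identity that is linear in its variables and has constants in $\frac\pi4\mathbb Z$. Second, one additional non-linear axiom makes them complete for all angles. Each use of that axiom requires checking a trigonometric condition outside the calculus. The authors ask whether some exactly universal fragment has a finite complete axiomatisation free of such conditions.

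Both theorems have since been improved. Vilmart [16] replaced the non-linear axiom by the Euler rule, and Stoltz and Vilmart [15] obtained minimal rule sets from it. On the linear side, the Clifford+T rules are complete for dyadic multiples of $\pi$ [9]. One more rule per odd prime gives all rational multiples of $\pi$ [9, 6], and the first theorem extends to these constants [6]. Beyond rational angles, [9] gives a sufficient condition for completeness, [6] characterises the consequences of the rational rules, and [10] observes that the unrestricted calculus needs a non-linear axiom. To our knowledge, the fragments that can do without such an axiom have not been classified, and no bound independent of the size of the diagrams is known for the number of times it must be applied.

We strengthen each of the two theorems of [8]. (i) We give a necessary and sufficient arithmetic condition for a fragment containing $\pi/4$ to have a finite complete linear axiomatisation (Theorem 4). In particular, the first theorem extends to any finite set of real constants, at the price of one use of one extra equation. We also answer the question of [8] in the negative (Corollary 1). (ii) We prove completeness with bounds on the number of non-linear steps (Theorem 5). This number is constant for every finite gate set, and at most two per odd prime for rational angles. The Euler rule is optimal in this respect up to a constant factor, and we give lower bounds valid for every finite set of rules (Theorem 6).

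Section 2 recalls the calculus. Section 3 describes exactly what the Clifford+T rules prove with arbitrary angles. Section 4 contains the classification, and Section 5 counts non-linear steps. Two technical proofs are in the appendix.

## 2 ZX-Calculus

### 2.1 Syntax and Semantics

Angles belong to $\mathbb T=\mathbb R/2\pi\mathbb Z$. A diagram $D:n\to m$ is built, using $\otimes$ and $\circ$, from spiders $R_Z^{(n,m)}(\alpha)$ and $R_X^{(n,m)}(\alpha)$, the Hadamard node $\mathsf H$, the identity wire $\mathbb I$, swaps, cups, caps and the empty diagram $e$. The standard interpretation respects both compositions, and is given on nodes by

$$[\![R_Z^{(n,m)}(\alpha)]\!]=|0^m\rangle\langle0^n|+e^{i\alpha}|1^m\rangle\langle1^n|,\qquad [\![\mathsf H]\!]=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$

$$[\![R_X^{(n,m)}(\alpha)]\!]=[\![\mathsf H]\!]^{\otimes m}\,[\![R_Z^{(n,m)}(\alpha)]\!]\,[\![\mathsf H]\!]^{\otimes n}.$$

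We omit the superscript $(1,1)$. An equation is *true* if its two sides have the same interpretation. From now on, a *fragment* is a subgroup $G\le\mathbb T$ containing $\pi/4$, and a *$G$-diagram* is a diagram with angles in $G$. We put $\omega=e^{i\pi/4}$ and $\mathbb D=\mathbb Z[\frac12,\omega]$.

### 2.2 Axiomatisations

We write ZX for the twelve rules of [8, Figure 1], with variables ranging over $\mathbb T$, together with the rules for deforming wires. All that we need about them is stated in Section 2.3.

The *Euler rule* [16] is

$$R_Z(\alpha_3)\circ R_X(\alpha_2)\circ R_Z(\alpha_1)\;=\;e^{i\theta}\otimes\big(R_X(\beta_3)\circ R_Z(\beta_2)\circ R_X(\beta_1)\big).$$

Here $e^{i\theta}$ stands for a fixed scalar diagram with this value, whose angles are $\theta$ and multiples of $\pi$. For all $\alpha_1,\alpha_2,\alpha_3$, a side condition selects $\beta_1,\beta_2,\beta_3,\theta$ that make the equation true. An *Euler step* is one application of one instance of this rule, in either direction, to one subdiagram.

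### 2.3 Variables and Constants

**Definition 1.** A diagram is *linear* in $\vec\alpha=\alpha_1,\dots,\alpha_k$ *with constants in* $G$ if each of its angles has the form $\vec v\cdot\vec\alpha+c$, with $\vec v\in\mathbb Z^k$ and $c\in G$. A *linear rule* is an equation between such diagrams that is true for all values of $\vec\alpha$. Choosing values gives an *instance* of the rule.

A true equation between $G$-diagrams is thus a linear rule with constants in $G$ and no variable. The rules of ZX are linear with constants in $\frac\pi4\mathbb Z$. We use two known results.

**Theorem 1** ([8, Theorem 1]). *Every instance of a linear rule with constants in $\frac\pi4\mathbb Z$ is derivable in ZX.*

The derivation built in [8] is the same for all values of the variables. It passes only through diagrams that are linear in them with constants in $\frac\pi4\mathbb Z$. So if the values lie in a fragment $G$, the derivation stays *inside* $G$, meaning that it uses only $G$-diagrams.

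**Theorem 2** ([7]). *Every $2^m\times2^n$ matrix over $\mathbb D$ is the interpretation of a diagram with angles in $\frac\pi4\mathbb Z$.*

## 3 Proving Equalities with Arbitrary Angles

For a fragment $G$, let

$$\Lambda_G=\mathbb Z[\tfrac12][G]\,/\,(X^\pi+1),$$

where the *monomial* $X^\alpha$ is the element of the group ring associated with $\alpha\in G$. We write $\Lambda=\Lambda_{\mathbb T}$. Identifying $\omega$ with $X^{\pi/4}$ gives $\Lambda_{\frac\pi4\mathbb Z}=\mathbb D$. Evaluation $X^\alpha\mapsto e^{i\alpha}$ is a ring homomorphism $\Lambda_G\to\mathbb C$, whose kernel we call $I_G$. In particular $I_{\frac\pi4\mathbb Z}=0$.

If $H\le G$ are fragments, then $\Lambda_G$ is a free $\Lambda_H$-module with basis $(X^\lambda)$, where $\lambda$ runs over coset representatives of $H$ in $G$. Hence, for $a_\lambda\in\Lambda_H$,

$$\sum_\lambda a_\lambda X^\lambda\in I_H\Lambda_G\iff\text{every }a_\lambda\text{ is in }I_H.\tag{1}$$

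The *formal interpretation* $[\![D]\!]^\sharp$ is the matrix over $\Lambda$ defined like $[\![D]\!]$, with $X^\alpha$ in place of $e^{i\alpha}$. We put $\Delta(D_1,D_2)=[\![D_1]\!]^\sharp-[\![D_2]\!]^\sharp$.

**Theorem 3.** *Two $G$-diagrams $D_1,D_2$ are provably equal in ZX if and only if $\Delta(D_1,D_2)=0$. In that case there is a derivation inside $G$.*

This is a counterpart, for ZX alone, of Jeandel's characterisation [6] of what ZX proves together with all cyclotomic supplementarity rules. The proof turns each linear relation between the angles into a new variable, and then applies Theorem 1 twice.

### 3.1 From angles to variables

**Lemma 1.** *If $L=R$ is an instance of a linear rule with constants in a fragment $H$, then the entries of $\Delta(L,R)$ lie in $I_H\Lambda$.*

*Proof.* We have $\Delta(L,R)=\sum_{\vec v}C_{\vec v}X^{\vec v\cdot\vec\alpha}$, with matrices $C_{\vec v}$ over $\Lambda_H$ that do not depend on $\vec\alpha$. The evaluation of this sum vanishes for all $\vec\alpha$. Distinct characters of $\mathbb T^k$ are linearly independent, so each $C_{\vec v}$ evaluates to zero. ∎

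The interpretation of a linear diagram with constants in $\frac\pi4\mathbb Z$ is a matrix of Laurent polynomials over $\mathbb D$ in $x_j=e^{i\alpha_j}$. Its formal interpretation is obtained by substituting $X^{\alpha_j}$ for $x_j$.

**Lemma 2.** *Every $2^m\times2^n$ matrix over $\mathbb D[x_1^{\pm1},\dots,x_k^{\pm1}]$ is the interpretation of a linear diagram with constants in $\frac\pi4\mathbb Z$. Consequently, every $2^m\times2^n$ matrix over $\Lambda_G$ is the formal interpretation of a $G$-diagram.*

*Proof.* Write the matrix as $\sum_{j=1}^qM_jx^{\vec v_j}$, with $M_j$ over $\mathbb D$. Let $b_j\in\{0,1\}^q$ be the word whose only $1$ is in position $j$. Theorem 2 gives a diagram $C$ with interpretation $\sum_j\langle b_j|\otimes M_j$. Plug $R_Z^{(0,1)}(\vec v_j\cdot\vec\alpha)$ into the $j$-th input of $C$, for $1\le j\le q$. ∎

*Proof of Theorem 3.* By Lemma 1, the rules of ZX preserve the formal interpretation.

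Conversely, assume $\Delta(D_1,D_2)=0$. Let $\vec\alpha$ list the angles of the two diagrams. Replacing these by variables $\vec\xi$ gives linear diagrams $E_1(\vec\xi),E_2(\vec\xi)$, with interpretations $M_1(x),M_2(x)$.

The group generated by $\pi/4$ and $\vec\alpha$ is a quotient of $\mathbb Z/8\times\mathbb Z^k$. So the kernel of the substitution $x_j\mapsto X^{\alpha_j}$ is generated by the binomials $\omega^cx^{\vec v}-1$ for which $c\frac\pi4+\vec v\cdot\vec\alpha=0$ in $\mathbb T$. Therefore

$$M_1(x)=M_2(x)+\sum_{j=1}^q(\omega^{c_j}x^{\vec v_j}-1)N_j(x)$$

for finitely many such binomials and some Laurent matrices $N_j$. By Lemma 2, there is a linear diagram $F(\vec\xi,\vec\eta)$ with interpretation $M_2(x)+\sum_j(e^{i\eta_j}-1)N_j(x)$. Then

$$E_1(\vec\xi)=F\big(\vec\xi,(c_j\tfrac\pi4+\vec v_j\cdot\vec\xi)_j\big)\qquad\text{and}\qquad F(\vec\xi,\vec0)=E_2(\vec\xi)$$

are linear rules with constants in $\frac\pi4\mathbb Z$. Their instances at $\vec\xi=\vec\alpha$ are derivable inside $G$ by Theorem 1. At this value, the two occurrences of $F$ are the same diagram. ∎

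### 3.2 Adding equations

**Lemma 3.** *If $D_1=D_2$ is derived from ZX and equations $L_j=R_j$, then the entries of $\Delta(D_1,D_2)$ lie in the ideal of $\Lambda$ generated by the entries of the $\Delta(L_j,R_j)$.*

*Proof.* Equality of formal interpretations modulo an ideal is an equivalence relation compatible with $\otimes$ and $\circ$. ∎

For $f\in\Lambda_G$, let $S(f):0\to1$ be a $G$-diagram with formal interpretation $|0\rangle+f|1\rangle$. By Theorem 3, the choice of this diagram does not matter. These states are the transposes of the controlled scalars of [9], and are also used in [6]. The next lemma shows that each equation $S(f)=S(0)$ is needed only once.

**Lemma 4.** *Let $D_1,D_2:n\to m$ be $G$-diagrams such that the entries of $\Delta(D_1,D_2)$ lie in the ideal $(f_1,\dots,f_q)$ of $\Lambda_G$. Then there is a $G$-diagram $C$ such that ZX derives, inside $G$,*

$$D_1=C\circ\big(S(f_1)\otimes\dots\otimes S(f_q)\otimes\mathbb I^{\otimes n}\big)\quad\text{and}\quad D_2=C\circ\big(S(0)^{\otimes q}\otimes\mathbb I^{\otimes n}\big).$$

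*Proof.* Write $\Delta(D_1,D_2)=\sum_jf_jM_j$. By Lemma 2, choose $C$ with $[\![C]\!]^\sharp=\langle0^q|\otimes[\![D_2]\!]^\sharp+\sum_j\langle b_j|\otimes M_j$. Theorem 3 gives both equations. ∎

## 4 Finite Axiomatisations of Fragments

For a subgroup $H\le\mathbb T$, let $K_H$ be the field generated by the phases $e^{i\alpha}$, $\alpha\in H$.

**Definition 2.** The *defect* of a finitely generated group $H\le\mathbb T$ is

$$\delta(H)=\operatorname{rank}H-\operatorname{trdeg}_{\mathbb Q}K_H.$$

For a fragment $G$, let $\delta(G)$ be the supremum of the defects of its finitely generated subgroups. We call $G$ *tame* if $\delta(G)$ is finite and only finitely many primes occur as orders of elements of $G$.

The defect is non-negative and increases with the group, so the two definitions agree on finitely generated fragments. It counts the algebraic relations between phases that are not explained by linear relations between angles.

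**Theorem 4.** *For a fragment $G$, the following are equivalent.*

- *(a) $G$ is tame.*
- *(b) There is a true equation $(\mathrm R_G)$ between $G$-diagrams such that every true equation between $G$-diagrams can be derived inside $G$ from ZX and at most one use of $(\mathrm R_G)$.*
- *(c) Some set of linear rules, with constants in a finitely generated group, derives all true equations between $G$-diagrams, possibly leaving $G$.*

*When these hold, ZX and one use of $(\mathrm R_G)$ also derive every instance of every linear rule with constants in $G$. Moreover, ZX alone is complete for $G$ if and only if $\delta(G)=0$ and $G$ has no element of odd prime order.*

Condition (c) covers every finite linear axiomatisation, including those with spiders of variable arity. Clearly (b) implies (c).

### 4.1 Incompleteness

*Proof that (c) implies (a).* Let $H$ be a finitely generated fragment containing the constants of the rules. For $f\in I_G$, the equation $S(f)=S(0)$ is true, hence derivable. Lemmas 1 and 3 give $I_G\subseteq I_H\Lambda$.

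Let $\tau\in G$ have prime order $p$. Then $\sum_{j=0}^{p-1}X^{j\tau}\in I_G$. If $\tau\notin H$, the angles $j\tau$ lie in distinct cosets of $H$, which contradicts (1). So $\tau\in H$, and only finitely many primes $p$ occur.

Let $H'\le G$ be finitely generated. It contains $r\ge\operatorname{rank}H'-\operatorname{rank}H$ angles $\beta_1,\dots,\beta_r$ that are linearly independent modulo $H$. A non-zero integer polynomial vanishing at their phases would give an element of $I_G$ whose monomials lie in distinct cosets of $H$. This again contradicts (1). Thus $\operatorname{trdeg}K_{H'}\ge r$, and $\delta(H')\le\operatorname{rank}H$. ∎

If ZX alone is complete for $G$, we can take $H=\frac\pi4\mathbb Z$. The argument then shows that $\delta(G)=0$ and that $p=2$ is the only possible prime.

The same invariant answers the question of [8], with "finite" understood as there: the only operations allowed on angles are those of the phase group. The argument extends the rescaling of angles used in [14, 11, 8].

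**Corollary 1.** *Let $\Theta$ be any set of angles such that every complex number is the interpretation of a diagram with angles in $\Theta$. No set of linear rules with countably many constants derives all true equations between such diagrams.*

*Proof.* Let $H$ be a countable fragment containing the constants. Since $\Theta$ is uncountable, it contains an angle $\alpha$ of infinite order modulo $H$. Choose a diagram $D$ with angles in $\Theta$ such that $R_Z^{(0,0)}(\alpha)\otimes D=e$ is true.

As $\mathbb C^*$ is divisible, there is a homomorphism $\mathbb T\to\mathbb C^*$ that sends $\beta$ to $e^{i\beta}$ for $\beta\in H$, and $\alpha$ to $-1$. The induced map $\Lambda\to\mathbb C$ vanishes on $I_H\Lambda$, but sends $(1+X^\alpha)[\![D]\!]^\sharp-1$ to $-1$. By Lemmas 1 and 3, the equation is not derivable. ∎

### 4.2 A complete axiomatisation

For fragments $H\le G$, write $H\preceq G$ if the phases of coset representatives of $H$ in $G$ are linearly independent over $K_H$. This does not depend on the representatives, and the relation is transitive.

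**Proposition 1.** *If $G$ is tame, then $H\preceq G$ for some finitely generated fragment $H$. If $\delta(G)=0$ and $G$ has no element of odd prime order, one can take $H=\frac\pi4\mathbb Z$.*

The proof is in Appendix A.1.

*End of the proof of Theorem 4.* Let $G$ be tame, and take $H$ as in Proposition 1. By (1), $I_G=I_H\Lambda_G$. The ring $\Lambda_H$ is finitely generated, hence Noetherian, so $I_G$ has finitely many generators $f_1,\dots,f_q$. Define

$$S(f_1)\otimes\dots\otimes S(f_q)=S(0)^{\otimes q}.\tag{$\mathrm R_G$}$$

For a true equation between $G$-diagrams, the entries of $\Delta$ lie in $I_G$, and Lemma 4 gives (b). For an instance of a linear rule with constants in $G$, they lie in $I_G\Lambda$ by Lemma 1, and we apply Lemma 4 to the fragment $\mathbb T$. Finally, if $H=\frac\pi4\mathbb Z$ then $I_G=0$, and ZX is complete for $G$ by Theorem 3. ∎

**Corollary 2.** *Every finitely generated fragment has a finite complete linear axiomatisation.*

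This applies to any finite gate set, after adding $\pi/4$ to its angles.

**Corollary 3.** *ZX alone is complete for the angles $a+k\pi/2^m$, where $a$ is a real algebraic number and $k,m\in\mathbb N$.*

*Proof.* Since $\pi$ is transcendental, the torsion of this group consists of dyadic multiples of $\pi$. By the Lindemann–Weierstrass theorem, algebraic numbers that are linearly independent over $\mathbb Q$ have algebraically independent phases. So the defect is zero. ∎

**Remark.** Other tame fragments are the group of angles $k\pi/(2^a3^b)$, and $\frac\pi4\mathbb Z+\mathbb Q\theta$ for any $\theta\notin\mathbb Q\pi$. The fragment $\mathbb Q\pi$ is not tame. Neither is the fragment generated by $\pi/4$ and the angles with rational sine and cosine, which has infinite rank and algebraic phases.

## 5 Completion with Few Non-Linear Steps

In this section, derivations may use ZX freely and may involve any angle. The *size* $s$ of an equation is the total number of its nodes and wires. If its distinct angles outside $\frac\pi4\mathbb Z$ are $\alpha_1,\dots,\alpha_n$, and $\alpha_j$ occurs on $\mu_j$ nodes, we put

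$$T=\prod_{j=1}^n(\mu_j+1)\le\min\big(2^s,(s+1)^n\big).$$

**Theorem 5.**

- *(a) For every tame fragment $G$ there is a constant $C_G$ such that every instance of a linear rule with constants in $G$ is derivable with at most $C_G$ Euler steps. In particular, this holds for all true equations between $G$-diagrams.*
- *(b) If the constants are multiples of $\pi/N$, two Euler steps per odd prime divisor of $N$ suffice.*
- *(c) Every true equation is derivable with $O(sT^2)$ Euler steps.*

The proof shows that two Euler steps multiply two cosines, and that products of cosines suffice to add complex numbers.

### 5.1 From the Euler rule to addition

For $t=\cos\theta$, put $[t]=\frac12(X^\theta+X^{-\theta})\in\Lambda$. For $t,t'\in[-1,1]$, let

$$P(t,t')=[t][t']-[tt']\in I_{\mathbb T}.$$

A diagrammatic form of the relation $P(t,t')=0$ appears in the appendix of [8], as a consequence of the non-linear axiom introduced there.

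**Lemma 5.** *The equation $S(P(t,t'))=S(0)$ is derivable with two Euler steps.*

*Proof.* Take the instance $L=R$ of the Euler rule with $\cos\alpha_1=t$, $\alpha_2=\pi/2$ and $\cos\alpha_3=t'$. Let $U=[\![L]\!]^\sharp$ and $V=[\![R]\!]^\sharp$. Their determinants are monomials with the same evaluation, so they are equal.

For $W=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, let

$$Q(W)=\tfrac12\operatorname{tr}(\sigma W\sigma\operatorname{adj}W)=\tfrac12(a^2+d^2-b^2-c^2),\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Write $x_j=X^{\alpha_j}$ and $i=X^{\pi/2}$. Then

$$U=\frac12\begin{pmatrix}1+i&(1-i)x_1\\(1-i)x_3&(1+i)x_1x_3\end{pmatrix},\qquad Q(U)=\frac i4(1+x_1^2)(1+x_3^2)=[t][t']\det U.$$

If $A$ and $B$ commute with $\sigma$, then $Q(AWB)=\det(AB)\,Q(W)$. This applies to the two outer rotations of $R$, and gives $Q(V)=[\cos\beta_2]\det V$. Since $U$ and $V$ have the same evaluation, $\cos\beta_2=tt'$.

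Consider the map

$$W\longmapsto\frac1{\det U}\Big(\det W\,|0\rangle+\big(Q(W)-[tt']\det W\big)|1\rangle\Big).$$

It sends $U$ to $|0\rangle+P(t,t')|1\rangle$ and $V$ to $|0\rangle$. It is homogeneous quadratic, so it is a $\Lambda$-linear function of $W\otimes W$. By Lemma 2, it is realised by a diagram with two holes, each receiving a copy of $W$ with its input bent into an output. By Theorem 3, filling both holes with $L$ gives a diagram provably equal to $S(P(t,t'))$, and filling them with $R$ gives one provably equal to $S(0)$. ∎

**Lemma 6.** *Let $f\in I_{\mathbb T}$. Suppose that, for some $a$, the element $2^af$ is an integer combination of $N$ monomials, with coefficients of absolute value less than $2^b$. Then $f$ lies in an ideal generated by at most $4Nb$ elements $P(t,t')$.*

*Proof.* For $z$ in the closed unit disc, put $[z]=[\operatorname{Re}z]+X^{\pi/2}[\operatorname{Im}z]$. Then $[z]$ evaluates to $z$, and we have $[0]=0$ and $[e^{i\theta}]=X^\theta$. For real $u,v$, expanding the monomials gives

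$$[\cos u]+[\cos v]-2\Big[\frac{\cos u+\cos v}2\Big]=2\,P\Big(\cos\frac{u+v}2,\ \cos\frac{u-v}2\Big).$$

So each *averaging* $[z]+[z']\equiv2[\frac{z+z'}2]$ holds modulo two elements $P$.

Expand the coefficients in binary, absorbing signs with $X^\pi=-1$. This gives $2^af=\sum_{l=0}^{b-1}2^lf_l$, where each $f_l$ is a sum of at most $N$ monomials. Pad each sum with zeros to $2^k$ terms, where $k=\lceil\log_2N\rceil$. A binary tree of $2^k-1$ averagings gives $f_l\equiv2^k[z_l]$ for some $z_l$.

Put $w_{-1}=0$ and $w_l=\frac12(w_{l-1}+z_l)$. With $b$ further averagings, induction gives $\sum_{j\le l}2^j[z_j]\equiv2^{l+1}[w_l]$ for all $l<b$. Hence $2^af\equiv2^{k+b}[w_{b-1}]$. Evaluating shows that $w_{b-1}=0$, so $f\equiv0$. We have used $2^kb\le2Nb$ averagings. ∎

### 5.2 Upper bounds

By Lemmas 4 and 5, an equation is derivable with $2q$ Euler steps whenever the entries of $\Delta$ lie in an ideal generated by $q$ elements $P(t,t')$.

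*Proof of Theorem 5.* (a) The ideal $I_G$ is finitely generated, as shown in Section 4.2. By Lemma 6, it is contained in an ideal generated by finitely many elements $P$. We conclude by Lemma 1.

(b) Let $G$ be generated by $\pi/4$ and $\pi/N$, and let $M$ be its order. For each odd prime $p$ dividing $N$, put $f_p=\sum_{j=0}^{p-1}X^{2\pi j/p}$. Decompose $G$ into cyclic groups of prime power order. Then the quotient of $\Lambda_G$ by the $f_p$ is the tensor product of the corresponding cyclotomic rings over $\mathbb Z[\frac12]$, which is $\mathbb Z[\frac12,e^{2i\pi/M}]$. So the $f_p$ generate $I_G$, and it suffices to show that each is a multiple of a single element $P$.

Choose $\theta=\pi/2^m\le\pi/p$, and let

$$P_p=P\Big(\sin\frac\pi p,\ \frac{\sin\theta}{\sin(\pi/p)}\Big).$$

For any $\varphi$, the element $[\sin\varphi]$ is a unit times $X^{2\varphi}-1$. Now $X^{2\theta}-1$ divides $X^\pi-1=-2$, so $[\sin\theta]$ is a unit. Modulo $P_p$, the element $[\sin\frac\pi p]$ divides $[\sin\theta]$, and so $X^{2\pi/p}-1$ is invertible. As $(X^{2\pi/p}-1)f_p=0$, we get $f_p\in(P_p)$.

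(c) Each entry of a node with $d$ legs is $2^{-d}$ times a sum of at most $2^{d+1}$ monomials. Each entry of a diagram is a sum, over at most $2^s$ labellings of its wires by bits, of products of such entries. So each entry of $2^{2s}\Delta$ is an integer combination, with coefficients of $O(s)$ bits, of the $4T$ monomials

$$X^{c\pi/4+\vec v\cdot\vec\alpha},\qquad0\le c\le3,\quad0\le v_j\le\mu_j.$$

The coefficient vectors generate a lattice in $\mathbb Z^{4T}$. Pick a maximal linearly independent family among them. By the Hermite normal form, the lattice has a basis consisting of combinations of this family with coefficients in $[0,1]$. The basis vectors therefore have entries of $O(s+\log T)=O(s)$ bits. They give at most $4T$ elements of $I_{\mathbb T}$, which generate the same ideal as the entries of $\Delta$. By Lemma 6, each of them requires $O(sT)$ elements $P$. ∎

A *rule scheme* is an equation between two linear diagrams, together with an arbitrary side condition under which it is true. The non-linear axioms of [8, 16, 15] are rule schemes. For a set $\Gamma$ of schemes, a *$\Gamma$-step* is one application of an instance of one of them.

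**Corollary 4.** *For every finite set $\Gamma$ of rule schemes, each $\Gamma$-step can be simulated using ZX and a number of Euler steps that depends only on $\Gamma$.*

*Proof.* The quantities $s$ and $T$ are bounded on the instances of $\Gamma$. Apply Theorem 5(c). ∎

### 5.3 Lower bounds

The *border complexity* of a polynomial of degree $d$ is the least $r$ such that it is a limit of polynomials of degree at most $d$ computed by arithmetic circuits of size at most $r$ over $\mathbb C$. The conjecture $\mathsf{VNP}\not\subseteq\overline{\mathsf{VP}}$ states that the border complexity of the $n\times n$ permanent is not polynomially bounded [3, 4].

**Theorem 6.** *Let $\Gamma$ be a finite set of rule schemes.*

- *(a) If $\delta(G)=\infty$, then no fixed number of $\Gamma$-steps suffices to derive all true equations between $G$-diagrams.*
- *(b) There are true equations $E_n$ of size $O(n^2)$ with the following property. If $E_n$ is derivable with $k$ $\Gamma$-steps, then the $n\times n$ permanent has border complexity $(n+k)^{O(1)}$.*

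Part (b) does not follow from the hardness of deciding equality of diagrams, because linear steps are not counted. Its proof uses the following variant of Bürgisser's perturbed Newton iteration [3], proved in Appendix A.2.

**Lemma 7.** *Let $F:\mathbb C^\rho\to\mathbb C^K$, $x:\mathbb C^\rho\to\mathbb C^N$ and $y:\mathbb C^\rho\to\mathbb C$ be maps whose coordinates are linear combinations of $r$ exponentials of linear forms. Suppose that $y=p(x)$ on $Z=F^{-1}(0)$, for a polynomial $p$ of degree $d$. Suppose also that $x|_Z$ is a submersion at some manifold point of $Z$. Then $p$ has border complexity $(\rho+r+d)^{O(1)}$.*

*Proof of Theorem 6.* Consider a derivation with $k$ $\Gamma$-steps. Let $H'$ be the fragment generated by the angles of the equation and of the $k$ instances, and let $\rho$ be its rank. The homomorphisms $H'\to\mathbb C^*$ that agree with $\alpha\mapsto e^{i\alpha}$ on torsion form a variety $Y_{H'}\cong(\mathbb C^*)^\rho$. Elements of $\Lambda_{H'}$ define Laurent polynomials on it, with algebraic coefficients.

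The matrices $\Delta$ of the instances have $O(k)$ entries in total, each with $O(1)$ monomials. Let $Z\subseteq Y_{H'}$ be their common zero set. It contains the point $\iota:\alpha\mapsto e^{i\alpha}$, so it has codimension $O(k)$. By Lemma 3 and the freeness of $\Lambda$ over $\Lambda_{H'}$, the entries of $\Delta$ for the derived equation vanish on $Z$.

(a) Let $H\le G$ be a finitely generated fragment, and take the equation $(\mathrm R_H)$. We may add $H$ to $H'$. The restriction map $Y_{H'}\to Y_H$ is surjective with fibres of constant dimension, and it sends $Z$ into the zero set of $I_H$. That set has dimension at most $\operatorname{trdeg}K_H$, hence codimension at least $\delta(H)$. So $\delta(H)=O(k)$, while $\delta(H)$ is unbounded.

(b) Choose $n^2$ angles $\alpha_{jl}$ with algebraically independent phases, and let $m=\lceil\log_2n!\rceil$. As the permanent of these phases has modulus at most $2^m$, there are $\beta,\gamma$ such that

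$$\operatorname{per}(e^{i\alpha_{jl}})=2^m(e^{i\beta}+e^{i\gamma}).$$

We realise both sides by linear diagrams with constants in $\frac\pi4\mathbb Z$. On the left, connect each spider $R_Z^{(0,2)}(\alpha_{jl})$ to an effect for row $j$ and to an effect for column $l$. Each effect takes the value $1$ on words of weight one and $0$ elsewhere. It consists of a chain of $n-1$ copies of $|0\rangle\langle00|+|1\rangle(\langle01|+\langle10|)$ followed by $\langle1|$, both available by Theorem 2. On the right, use Lemma 2 and $m$ copies of $R_Z^{(0,0)}(0)$. The resulting equation $E_n$ has size $O(n^2)$.

Here $\rho=O(n^2+k)$. Let $x=(X^{\alpha_{jl}})$ and $y=2^m(X^\beta+X^\gamma)$, viewed as functions on $Y_{H'}$. Then $y=\operatorname{per}(x)$ on $Z$. The Zariski closure of $x(Z)$ is defined over $\overline{\mathbb Q}$ and contains $x(\iota)$, whose coordinates are algebraically independent. So $x(Z)$ is Zariski dense, and $x|_Z$ is a submersion at some manifold point by generic smoothness. In logarithmic coordinates on $Y_{H'}$, Lemma 7 applies with $r=O(n^2+k)$ and $d=n$. ∎

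## 6 Discussion

For a fixed finite gate set, all the side conditions that a derivation will ever need can be checked once, before any diagram is given. The derivations of Theorem 5 also have a simple shape: linear rewriting, then all Euler steps simultaneously on disjoint subdiagrams, then linear rewriting again.

We have not bounded the number of linear steps, and we have not reduced the number of axioms below that of [15]. In [15], some rules of ZX are themselves derived from the Euler rule, whereas we count them as linear. The superpolynomial lower bound of Theorem 6(b) is conditional on $\mathsf{VNP}\not\subseteq\overline{\mathsf{VP}}$.

Theorems 5(a) and 6(a) show that a fragment with torsion at finitely many primes has derivations with boundedly many Euler steps exactly when it is tame. We do not know whether this equivalence holds for all fragments. In particular, it remains open whether the number of steps needed for rational angles must grow with the number of primes.

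## A Appendix

### A.1 Proof of Proposition 1

The argument uses the same Kummer theory as the "thumbtack lemma" of [17, 2]. Let $\mu_\infty$ be the group of roots of unity, and $\zeta_m=e^{2i\pi/m}$. Choose a finitely generated fragment $H_0\le G$ with $\delta(H_0)=\delta(G)$. Put $K=K_{H_0}$ and $L=K(\mu_\infty)$, and define

$$G_1=\{\alpha\in G: n\alpha\in H_0\text{ for some }n\ge1\},\qquad G_2=\{\alpha\in G_1:e^{i\alpha}\in L\}.$$

Let $G_t\le G_2$ be the torsion subgroup of $G$.

**Step 1: $G_1\preceq G$.** The group $G/G_1$ is torsion-free, so any finitely many cosets lie in a free subgroup. Let $\beta_1,\dots,\beta_r\in G$ represent a basis of it. Adding these angles to $H_0$ raises the rank by $r$, and cannot raise the defect. So their phases are algebraically independent over $K$, and hence over its algebraic extension $K_{G_1}$. Distinct monomials in these phases are therefore linearly independent over $K_{G_1}$.

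**Step 2: $G_2\preceq G_1$.** For $\alpha\in G_1$, the map $\sigma\mapsto\sigma(e^{i\alpha})/e^{i\alpha}$ is a character of $\operatorname{Gal}(\overline L/L)$ with values in $\mu_\infty$. It is trivial exactly when $\alpha\in G_2$. So phases from distinct cosets of $G_2$ are eigenvectors for distinct characters. They are linearly independent over $L$, which contains $K_{G_2}$.

**Step 3: $G_2/G_t$ is finitely generated.** Let $B$ be the group of elements of $K^*$ having a positive power in $e^{iH_0}$. These are units of the integral closure of $\mathbb Z[e^{iH_0}]$ in $K$, which is a finitely generated domain. The unit group of such a domain is finitely generated [12, Chapter 2, §7], so $B$ is finitely generated. Let $w$ be the number of roots of unity in $K$, which is finite.

Take $\alpha\in G_2$ and $z=e^{i\alpha}$, with $z^n\in e^{iH_0}$. The integers $j$ such that $z^j\in\mu_\infty K^*$ form a group $d\mathbb Z$, with $d\mid n$. Let $\tau\in\operatorname{Gal}(L/K)$, and write $\tau(\zeta_n)=\zeta_n^a$. For $\sigma\in\operatorname{Gal}(L/K)$, the element $c_\sigma=\sigma(z)/z$ is an $n$-th root of unity. The Galois group is abelian, so

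$$\sigma(\tau z)=\tau(c_\sigma z)=c_\sigma^a\,\tau z.$$

Thus $z^a/\tau z=z^{a-1}/c_\tau$ is fixed by every $\sigma$, and lies in $K^*$. This gives $d\mid a-1$. Every $\tau$ therefore fixes $\zeta_d$, so $d\mid w$ and $z^w\in\mu_\infty B$. Consequently, $\alpha\mapsto e^{iw\alpha}$ embeds $G_2/G_t$ in the finitely generated group $\mu_\infty B/\mu_\infty$.

**Step 4: torsion.** By Step 3, $G_2=H_1+G_t$ for a finitely generated fragment $H_1$. The field $K'=K_{H_1}\cap K_{G_t}$ is algebraic over $\mathbb Q$ and lies in a finitely generated field, so it is a number field.

Let $C_m$ be the subgroup of $\mathbb T$ of order $m$. Since $G$ is tame, we can choose $C_m\le G_t$ containing all elements of prime order of $G$, and such that $K'\subseteq\mathbb Q(\zeta_m)$. Put $H=H_1+C_m$.

Suppose that $C_m\le C_{m'}\le G_t$. Then $m$ and $m'$ have the same prime divisors, and both $\mathbb Q(\zeta_m)$ and $\mathbb Q(\zeta_{m'})$ meet $K_{H_1}$ in $K'$. As these two fields are Galois over $\mathbb Q$,

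$$[K_H(\zeta_{m'}):K_H]=\frac{[\mathbb Q(\zeta_{m'}):K']}{[\mathbb Q(\zeta_m):K']}=\frac{m'}m.$$

So the $\zeta_{m'}^j$, for $0\le j<m'/m$, are linearly independent over $K_H$. Their angles represent all cosets of $H$ in $H+C_{m'}$. Taking the union over $m'$ gives $H\preceq G_2$, and $H\preceq G$ follows by transitivity.

If $\delta(G)=0$ and there is no element of odd prime order, take $H_0=\frac\pi4\mathbb Z$. Then $G_1=G_2=G_t$, and we can take $H_1=H_0$ and $m=8$. ∎

### A.2 Proof of Lemma 7

**Reduction to a square system.** Near the given point, $Z$ is a manifold of some codimension $c$. Choose $c$ linear combinations $F'$ of the coordinates of $F$, one at a time, so that each lowers the local dimension of the common zero set by one. A generic combination does so, because no component of dimension greater than $\rho-c$ is contained in $Z$. Then $Z$ is locally a component of $\{F'=0\}$. Move along $Z$ to a nearby point $w_0$ that lies on no other component. Choose linear forms $\ell$ such that $(x,\ell)$ are local coordinates on $Z$ at $w_0$.

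The point $w_0$ is isolated in its fibre under $\Phi=(x,\ell,F'):\mathbb C^\rho\to\mathbb C^\rho$. By the local structure of finite holomorphic maps, $\Phi$ restricts to a proper finite map from a small neighbourhood of $w_0$ onto a polydisc. This map is an unbranched covering outside the zeros of some non-zero holomorphic function $h$. Each point $(a,b,0)$ of the polydisc has exactly one preimage, and this preimage lies on $Z$.

**Perturbation.** Choose $v\in\mathbb C^c$ such that $h(a,b,\varepsilon v)$ is not identically zero, and write

$$h(a,b,\varepsilon v)=\varepsilon^q\big(h_0(a,b)+O(\varepsilon)\big),\qquad h_0\ne0.$$

Fix $(a_0,b_0)$ with $h_0(a_0,b_0)\ne0$. There is a closed polydisc $B$ around $a_0$ such that the covering is unbranched over $B\times\{b_0\}\times\{\varepsilon v\}$ for all small $\varepsilon\neq0$. So there are holomorphic maps $g_\varepsilon$ on $B$ with $\Phi(g_\varepsilon(a))=(a,b_0,\varepsilon v)$.

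By properness, $g_\varepsilon(a)$ converges uniformly on $B$ to the unique preimage of $(a,b_0,0)$ as $\varepsilon\to0$. Hence $y\circ g_\varepsilon\to p$ uniformly on $B$. The Taylor polynomials of degree $d$ of $y\circ g_\varepsilon$ at $a_0$ therefore converge to $p$.

**Circuits.** Fix $\varepsilon$ and let $w_1=g_\varepsilon(a_0)$. Write $\Phi(w_1+z)=\Phi(w_1)+Jz+\Psi(z)$, where $J$ is invertible and $\Psi$ vanishes to order two. Then $z=g_\varepsilon(a_0+u)-w_1$ satisfies

$$z=J^{-1}\big((u,0,0)-\Psi(z)\big).$$

Starting from $z=0$, each iteration of this formula determines one more degree in $u$. So $d$ iterations suffice, and $\Psi$ and $y$ may be replaced by their Taylor polynomials of degree $d$. Truncating the $r$ exponentials gives circuits of size $O(r(\rho+d)+\rho^2)$ for these polynomials. Extracting the homogeneous parts of degree at most $d$ from the final circuit multiplies its size by $O(d^2)$. The resulting bound is polynomial in $\rho+r+d$ and independent of $\varepsilon$. ∎
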